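\documentclass[prl,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\ms}{\mathsf}
\newcommand{\tm}{\tau_{\rm max}}
\begin{document}

\title{A longest relaxation time without a deepest trap:\\
universal aging in weak and strong fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The breakdown of simple aging in porous silicon has been described by an
exponential-integral law with one long timescale. That law assumes one mode per
barrier, field-independent rates, and a barrier distribution that ends abruptly.
We solve a model that makes none of these assumptions. When many interacting
variables share a larger number of activated relaxation channels, a finite
longest relaxation time emerges from a smooth barrier distribution. We calculate
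this time and prove that, at low temperature, the response to any sequence of
field steps follows from one matrix equation, independent of the barrier
distribution and of the interactions. It yields a one-timescale aging curve in
weak fields, and a closed formula when the field changes each rate by a different
factor. The exponential-integral law is recovered when the channels are too few
and the distribution has a sharp edge.
\end{abstract}

\maketitle

Many disordered materials remember for how long they were perturbed. In the
standard experiment a field is applied for a waiting-time $t_w$, and the excess
signal $S$ is recorded a time $t$ after its removal. In electron glasses and in
several unrelated materials one finds $S\propto\ln(1+t_w/t)$
\cite{vaknin,amir09,amir12}. This `full' aging follows from a distribution of
relaxation rates $P(\lambda)\sim1/\lambda$, which also accounts for the memory of
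crumpled sheets \cite{lahini}.

Full aging must end if the system has a longest relaxation time, as has been
discussed for spin glasses \cite{bvh,sibani}. Amir, Borini, Oreg and Imry
\cite{aboi} observed this crossover in porous silicon, described it by
\be
S\propto E_1(t/\tm)-E_1[(t+t_w)/\tm],
\label{old}
\ee
with $E_1$ the exponential integral, and suggested that it is universal. Their
derivation, like its later account in Ref.~\cite{amir12}, identifies each mode
with one barrier, takes the rates to be unaffected by the field, and ends the
barrier distribution sharply at a deepest trap. The last assumption is demanding.
The reported temperature dependence of $\tm$ corresponds to a barrier of at least
about $25T$ (we set $k_B=1$), so the distribution must drop to zero within a few
percent of that height. The second is also restrictive, since the experiment uses
strong fields.

In this work we remove all three assumptions in a solvable mean-field model. The
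timescale $\tm$ is then derived rather than postulated, and it is set by a barrier
in the \emph{bulk} of the distribution. We obtain the full response to an
arbitrary sequence of steps, including fields that change different rates by
different factors.

Several ingredients have precedents. Control by a threshold barrier is the idea of
critical-path analysis \cite{ahl}. The scalar case of our Eq.~(\ref{main}) is the
equation $\tilde\sigma\ln\tilde\sigma=\tilde s$, found by Bryksin and by Dyre as
an effective-medium \emph{approximation} for ac hopping conduction
\cite{bryksin,dyre}. Field-dependent rates have been studied for independent
defects \cite{grasser}. Our large-$N$ step adapts standard random-matrix methods
\cite{mp,baizhou,choi,helton,atanasov}. To our knowledge, the exact derivation of
the cutoff for interacting variables, the resulting aging curve and the nonlinear
multi-step law are new.

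We begin with the system and the protocol. We then state the general solution and
derive it. Last, we work out its predictions for weak and strong fields, and show
when Eq.~(\ref{old}) holds.

\emph{System and protocol.-} Consider $N$ slow variables $x\in\mathbb R^N$ with
free energy $\frac12(x-Fa)^TH(x-Fa)$. The symmetric matrix $H$ contains the
interactions. The field $F$ is measured by the shift it produces in the
equilibrium state, and the observable is $\delta\sigma=a^Tx$. The variables relax
through $M$ activated channels. Channel $\gamma$ has a barrier $U_\gamma\ge0$ and
moves the system along a direction $b_\gamma$, so that the thermal mean obeys
\be
\dot x=-\Gamma H(x-Fa),\qquad
\Gamma=\sum_{\gamma=1}^M w_\gamma\, b_\gamma b_\gamma^T .
\label{dyn}
\ee

The system starts in equilibrium at $F_0=0$. The protocol has $k$ steps, with
fields $F_j$ and durations $t_j$. During step $j$ the rates are
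\be
w_{\gamma j}=\nu\, e^{-U_\gamma/T+\xi_{\gamma j}},
\ee
where $T\xi_{\gamma j}$ is the lowering of the barrier by the field.

Write $\tr$ for the trace divided by $N$, and $\E$ for the disorder average. We
take $a$ independent of the channels, with $\E aa^T=1/N$, so that all variables
contribute equally. Integrating Eq.~(\ref{dyn}) step by step, the mean signal at
the end of the protocol is
\begin{align}
\delta\sigma&=F_k-\sum_{i=1}^k(F_i-F_{i-1})\,C_{ki},\label{signal}\\
C_{ji}&=\E\tr e^{-L_jt_j}\cdots e^{-L_it_i},\qquad j\ge i,
\end{align}
where $L_j=H^{1/2}\Gamma_jH^{1/2}$. We abbreviate $\phi_j=C_{jj}$, and write
$\phi$ for this function at zero field. The aging experiment has $k=2$, $F_2=0$,
$t_1=t_w$ and $t_2=t$. Its signal per unit field is $S=C_{22}-C_{21}$.

\emph{Model.-} Let $n(U)$ be the density of barriers per variable, with
$\int n\,dU=\alpha=\lim M/N$. The model of Ref.~\cite{aboi} is the case $H=1$,
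$\xi=0$, with $N$ orthonormal directions $b_\gamma$. It gives
$S=\int n(U)e^{-wt}(1-e^{-wt_w})dU$. Take $t$ and $t_w$ of order $e^{U_0/T}/\nu$,
and substitute $U=U_0+Ty$. For bounded $n$, dominated convergence gives
\be
S/T\to n(U_0)\ln(1+t_w/t)\qquad(T\to0)
\ee
at every continuity point $U_0>0$. In that model, therefore, Eq.~(\ref{old})
requires a jump in $n$.

We let the channels overlap instead, and assume the following.

(a) The spectrum of $H$ lies in a fixed interval $[h_-,h_+]$ with $h_->0$, and has
a limiting distribution $\rho$. We put $m=\int d\rho(h)/h$.

(b) The channels are independent and identically distributed. Within a channel,
$U$, $b$ and $(\xi_1,\dots,\xi_k)$ are mutually independent. The $\xi_j$ are
bounded and have an arbitrary $T$-independent joint law, whose average we denote
by $\langle\cdot\rangle$.

(c) For every fixed real matrix $A$,
$\E|b^TAb-\tr A|^2\le\epsilon_N\|A\|^2$, with $\epsilon_N\to0$. Gaussian
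directions qualify. So do sparse ones, with independent entries that equal
$\pm r^{-1/2}$ with probability $r/2N$ each and vanish otherwise. For these
$\epsilon_N=1/r+2/N$, so $r$ may grow arbitrarily slowly.

(d) There are more channels than variables, $\alpha>1$. The density $n$ is
bounded, and is continuous and positive at the barrier $U_c$ defined by
\be
\int_0^{U_c}n(U)\,dU=1 .
\label{fermi}
\ee

The physical picture is as follows. By time $t$ the channels with $U<T\ln\nu t$
have acted. While they number fewer than $N$, each additional one relaxes a new
direction, which produces the logarithm. Once they number $N$, no direction is
left for the higher barriers. Thus $U_c$ acts as a Fermi level. Define
\be
\theta=Tn(U_c),\qquad \tau=\frac{m}{\nu\,\theta}\,e^{U_c/T},
\label{tau}
\ee
and measure time in units of $\tau$ until the derivation is complete. Let $s_j>0$
be the Laplace variable of $t_j$, with transforms marked by a hat. Introduce the
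$k\times k$ matrices $\Xi={\rm diag}(\xi_j)$ and $\ms D$, whose nonzero entries are
$\ms D_{jj}=s_j$ and $\ms D_{j+1,j}=-1$.

\textbf{Theorem.} \emph{Assume (a)--(d), and let $N\to\infty$ and then $T\to0$.}

\emph{(i) Each $C_{ji}/\theta$ converges, locally uniformly for positive
durations. The Laplace transform of the limit is $\ms X_{ji}$, where $\ms X$ is
the unique lower triangular matrix with positive diagonal that solves}
\be
\boxed{\;\ms D\ms X+\big\langle\ln(e^{\Xi}\ms X)\big\rangle=0 .\;}
\label{main}
\ee

\emph{(ii) The large-$N$ distribution of zero-field rates has a lower edge
$\lambda_{\rm min}>0$, and $\lambda_{\rm min}\to1/e$. The longest relaxation time
is thus asymptotically $\tm=e\tau$.}

Neither $n$ nor $H$ appears in Eq.~(\ref{main}). In part (i) the limit
$N\to\infty$ may be taken along any convergent subsequence.

Equation (\ref{main}) can be solved recursively. On the diagonal,
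\be
s_j\ms X_{jj}=W\big(s_je^{-\langle\xi_j\rangle}\big),
\label{diag}
\ee
where $W$ is the Lambert function, $We^W=z$. For a triangular matrix $\ms A$, the
entry $(\ln\ms A)_{ji}$ equals $\ms A_{ji}$ times the divided difference
$(\ln\ms A_{jj}-\ln\ms A_{ii})/(\ms A_{jj}-\ms A_{ii})>0$, plus terms involving
only entries nearer the diagonal \cite{higham}. The $(j,i)$ equation is therefore
linear in $\ms X_{ji}$, with a positive coefficient. This proves existence and
uniqueness. We derive the rest of the theorem in four steps.

\emph{Step 1: large $N$.} Put $u_\gamma=H^{1/2}b_\gamma$ and
$G_j=(s_j+L_j)^{-1}$, so that $\hat C_{ji}=\E\tr G_j\cdots G_i$. These products
are the blocks of the block triangular matrix
\be
\mathcal G=\Big(\ms D\otimes1+\sum_\gamma
\mathcal U_\gamma\ms w_\gamma\mathcal U_\gamma^T\Big)^{-1},
\ee
where $\mathcal U_\gamma=1_k\otimes u_\gamma$ and
$\ms w_\gamma={\rm diag}(w_{\gamma j})$. Letting $\tr$ act block by block, define
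\be
\ms g=\E\tr H\mathcal G,\qquad
\ms K=\frac MN\,\E(1+\ms w\ms g)^{-1}\ms w,
\ee
and $\bar{\mathcal G}=(\ms D\otimes1+\ms K\otimes H)^{-1}$. All these matrices are
bounded uniformly in $N$. Indeed $\|G_j\|\le1/s_j$, the rates are bounded, and the
triangular matrices being inverted have diagonals bounded away from zero.

Let $\mathcal G^\gamma$ be $\mathcal G$ without channel $\gamma$, and
$\ms q=\mathcal U_\gamma^T\mathcal G^\gamma\mathcal U_\gamma$. Then, dropping the
index on $\mathcal U$ and $\ms w$,
\begin{align}
\mathcal G\,\mathcal U&=\mathcal G^\gamma\mathcal U\,(1+\ms w\ms q)^{-1},
\label{wood}\\
(1+\ms w\ms q)^{-1}&=1-\ms w\,\mathcal U^T\mathcal G\,\mathcal U .
\label{wood2}
\end{align}
Removing a channel changes each $G_j$ by a bounded matrix of rank one. It
therefore changes the normalized trace of any block of $\mathcal G$, multiplied by
fixed bounded matrices, by $O(1/N)$. By the Efron--Stein inequality \cite{steele},
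such traces have variance $O(1/N)$. Since $\mathcal G^\gamma$ is independent of
$b_\gamma$, assumption (c) now gives $\ms q-\ms g\to0$ in probability.

Next use the identity
\[
\bar{\mathcal G}-\mathcal G=\mathcal G\Big(\sum_\gamma
\mathcal U_\gamma\ms w_\gamma\mathcal U_\gamma^T-\ms K\otimes H\Big)
\bar{\mathcal G}.
\]
Multiply its $(j,i)$ block by $A=1$ or $A=H$ and take $\E\tr$. By
Eq.~(\ref{wood}), the sum over channels gives
\[
\frac MN\sum_{l,l'}\E\big[(1+\ms w\ms q)^{-1}\ms w\big]_{ll'}\;
u^T\bar{\mathcal G}_{l'i}A\,\mathcal G^\gamma_{jl}\,u .
\]
In probability, $\ms q$ may be replaced by $\ms g$, and the quadratic form by
$\E\tr H\bar{\mathcal G}_{l'i}A\mathcal G_{jl}$. The replacement also holds in the
mean. By Eq.~(\ref{wood2}) the summand is at most a constant times
$|u|^2(1+|u|^2)$, which is uniformly integrable by (c). The result cancels the
term containing $\ms K$. Hence $\E\tr A(\mathcal G-\bar{\mathcal G})\to0$, and
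every large-$N$ limit obeys
\[
\ms g=\!\int\! d\rho\;h(\ms D+h\ms K)^{-1},\qquad
\hat{\ms C}=\!\int\! d\rho\,(\ms D+h\ms K)^{-1}.
\]
The diagonal of $\ms g$ is positive, so $\ms g$ is invertible. With
$\ms P=\ms D\ms g$ and $\ms I=\ms K\ms g$, these equations become
\be
\int\! d\rho\;h(\ms P+h\ms I)^{-1}=1,\quad
\hat{\ms C}=\ms g\!\int\! d\rho\,(\ms P+h\ms I)^{-1}.
\label{sc}
\ee
Integrating $(\ms P+h\ms I)(\ms P+h\ms I)^{-1}=1$ also gives
\be
\ms D\hat{\ms C}=1-\ms I .
\label{sum}
\ee

\emph{Step 2: low temperature.} In our units $\nu e^{-U_c/T}=m/\theta$. Write
$\ms g=\theta\ms Y/m$. Then $\ms P=\theta\ms D\ms Y/m$ and
$\ms I=\langle\mathcal I(e^\Xi\ms Y)\rangle$, where
\be
\mathcal I(y)=\int dU\,n(U)\,\frac{y}{y+e^{(U-U_c)/T}} .
\ee
Using Eq.~(\ref{fermi}), with $\Theta$ the step function and $n=0$ for $U<0$,
\begin{align}
\frac{1-\mathcal I(y)}{\theta}&=\int d\eta\,\frac{n(U_c+T\eta)}{n(U_c)}
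\Big[\Theta(-\eta)-\frac{y}{y+e^\eta}\Big]\nonumber\\
&\to-\ln y .
\label{log}
\end{align}
The bracket is $O(e^{-|\eta|})$, so the convergence is dominated. It is locally
uniform for complex $y\notin(-\infty,0]$.

We first show that $\ms Y$ stays bounded. The $j$th diagonal entry of the first of
Eqs.~(\ref{sc}) reads $f(\ms Y_{jj})=1$, where
\[
f(y)=\int\frac{h\,d\rho}{\theta s_jy/m+h\langle\mathcal I(e^{\xi_j}y)\rangle}
\]
is strictly decreasing. By Eq.~(\ref{log}),
$[1-f(y)]/\theta\to s_jy+\langle\xi_j\rangle+\ln y$, which changes sign exactly
once. So the root is unique and tends to $\ms X_{jj}$. For an entry with
$q=j-i+1$ factors, H\"older's inequality for traces gives
\[
|\ms g_{ji}|\le h_+\prod_{l=i}^j(\E\tr G_l^q)^{1/q}
\le\frac{h_+}{h_-}\prod_{l=i}^j\big(s_l^{1-q}\ms g_{ll}\big)^{1/q}.
\]
This is $O(\theta)$, so $\ms Y$ is bounded.

Cauchy's formula, with a contour around the positive diagonal entries, now extends
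Eq.~(\ref{log}) to matrices:
$1-\ms I=-\theta\langle\ln(e^\Xi\ms Y)\rangle+o(\theta)$. As $\ms P$ and $1-\ms I$
are both $O(\theta)$, Eqs.~(\ref{sc}) expand to
\[
m\ms P=1-\ms I+O(\theta^2),\qquad \hat{\ms C}=\theta\ms Y+O(\theta^2).
\]
Every limit point of $\ms Y$ therefore solves Eq.~(\ref{main}). By uniqueness,
$\hat{\ms C}/\theta\to\ms X$.

\emph{Step 3: the time domain.} H\"older's inequality and $ye^{-y}\le e^{-y/2}$
give, for $i\le l\le j$,
\be
|C_{ji}|,\;|t_l\partial_{t_l}C_{ji}|\;\le\;\prod_{l'=i}^j\phi_{l'}(t_{l'}/2)^{1/q}.
\label{holder}
\ee
The right side is at most one. So at fixed $T$ the functions $C_{ji}$ converge
along subsequences as $N\to\infty$, together with their transforms, and the limits
obey Eq.~(\ref{holder}).

Now let $T\to0$. Each $\phi_l/\theta$ is positive and decreasing, and its
transform tends to $\ms X_{ll}$. This is the transform of a continuous function,
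given explicitly below. The continuity theorem for Laplace transforms
\cite{feller} and monotonicity imply locally uniform convergence of
$\phi_l/\theta$.

For $q\ge2$, Eq.~(\ref{holder}) makes $C_{ji}/\theta$ locally bounded and
equicontinuous. It also bounds $C_{ji}/\theta$ in $L^2$ with the weight
$e^{-\sum s_lt_l}$, because $y^{2/q}\le1+y$. Every sequence of temperatures thus
has a locally uniformly convergent subsequence, along which the transforms
converge to the transform of the limit. That transform is $\ms X_{ji}$, which
determines the limit. This proves (i).

\emph{Step 4: the gap.} Take $k=1$ and $\xi=0$. Near $I=1$, the implicit function
theorem solves the first of Eqs.~(\ref{sc}) by an analytic function
$P(I)=(1-I)/m+O[(1-I)^2]$. We obtain the parametric solution
\[
s=z(Y)\equiv\frac{mP(\mathcal I(Y))}{\theta Y},\qquad \hat\phi=\theta\,\zeta(Y),
\]
with $\zeta$ given by the second of Eqs.~(\ref{sc}). By the uniqueness found in
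Step 2, it is the physical solution whenever $z>0$. By Eq.~(\ref{log}),
$z\to-(\ln Y)/Y$ and $\zeta\to Y$, locally uniformly in the cut plane, and hence
with all derivatives.

The function $-(\ln Y)/Y$ decreases until it reaches a nondegenerate minimum
$-1/e$ at $Y=e$. For small $T$, therefore, $z'<0$ on an interval $[1/2,Y_*)$ and
$z'(Y_*)=0$, with $z(Y_*)\to-1/e$ and $\zeta'(Y_*)\ne0$. So $\hat\phi$ continues
analytically along the real axis down to $s=z(Y_*)$, where its derivative
diverges. The Laplace transform of a positive function is singular at its abscissa
of convergence \cite{widder}, which here is $-\lambda_{\rm min}$. Hence
$\lambda_{\rm min}=-z(Y_*)$, which proves (ii).

\emph{Results.-} We now restore the units. Consider first a field that leaves the
rates unchanged. Equation (\ref{diag}) gives $\hat\phi=\theta W(s\tau)/s$, and
$C_{21}=\phi(t+t_w)$. We use the known representation \cite{kalugin}
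\[
\frac{dW}{dz}=\frac1\pi\int_0^\pi\frac{dv}{z+\Lambda(v)/e},\qquad
\Lambda(v)=\frac{v}{\sin v}\,e^{1-v\cot v},
\]
in which $\Lambda$ increases from $1$ to $\infty$. Integrate it over $z$, and
recall that $\ln(1+s/\lambda)/s$ is the transform of $E_1(\lambda t)$. The aging
law is then
\begin{align}
S&=\theta\Big[\Phi\Big(\frac{t}{\tm}\Big)-\Phi\Big(\frac{t+t_w}{\tm}\Big)\Big],
\label{new}\\
\Phi(y)&=\frac1\pi\int_0^\pi E_1\big(y\Lambda(v)\big)\,dv ,
\end{align}
and the excitation curve is $1-\theta\Phi(t_w/\tm)$. Like Eq.~(\ref{old}), this
law has one amplitude and one timescale, so it can be fitted in the same way.

The corresponding distribution of rates is $P(\lambda)=\theta v/(\pi\lambda)$,
where $\lambda\tm=\Lambda(v)$. It starts from $1/\tm$ as a square root and
approaches $\theta/\lambda$ logarithmically. Three signatures distinguish the two
laws. First, $\Lambda\simeq1+v^2/2$ at small $v$, so at long times
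\be
\Phi(y)\simeq e^{-y}/\sqrt{2\pi y^3},
\ee
compared with $e^{-y}/y$ for $E_1$. Second, $v/\pi\simeq1-1/\ln\Lambda$ at large
$\Lambda$, so for $t\ll\tm$ at fixed $t_w/t$,
\be
S\simeq\theta\Big[1-\frac1{\ln(\tm/t)}\Big]\ln(1+t_w/t).
\ee
Full aging is recovered, but with a slowly drifting amplitude. Third, the series
$W(z)/z=1-z+\frac32z^2-\dots$ fixes the moments
$\mu_l=\int_0^\infty t^l\,\Phi(t/\tm)\,dt$ of the relaxation from saturation:
\be
\mu_0\mu_2/\mu_1^2=3 ,
\ee
compared with $8/3$ for $E_1$. An $E_1$ curve matched to $\mu_0$ and $\mu_1$ has
the timescale $2\tau\approx0.74\,\tm$, so such a fit underestimates the longest
relaxation time.

Now let the field change the rates, with $\xi_1=\xi$ and $\xi_2=0$. By
Eq.~(\ref{diag}), the excitation curve keeps its weak-field \emph{shape}, with
$\tau$ replaced by
\be
\tau'=\tau e^{-\langle\xi\rangle}.
\ee
Only the mean barrier shift matters. In the model of Ref.~\cite{aboi}, a spread in
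$\xi$ would instead smear the edge, giving $\langle E_1(e^\xi t_w/\tm)\rangle$.

For the relaxation, let $s$ and $s'$ be conjugate to $t$ and $t_w$, and put
\[
\omega=W(s\tau),\quad \omega'=W(s'\tau'),\quad
\Delta=\omega'-\omega+\langle\xi\rangle-\xi .
\]
The diagonal entries of $e^\Xi\ms X$ are $e^{-\omega-\Delta}$ and $e^{-\omega}$.
The off-diagonal entry of Eq.~(\ref{main}) then reads
\[
\ms X_{21}\Big[\omega+\Big\langle\frac{\Delta}{1-e^{-\Delta}}\Big\rangle\Big]
=\ms X_{11}\ms X_{22}.
\]
The bracket equals $\omega'+B$, with $B$ defined below. Since $S=C_{22}-C_{21}$,
we obtain the nonlinear aging law
\be
ss'\hat S=\theta\,\frac{\omega B}{\omega'+B},\qquad
B=\Big\langle\frac{\Delta}{e^\Delta-1}\Big\rangle .
\label{strong}
\ee
When $s,s'\to\infty$ at fixed ratio, $\hat S$ reduces to the transform of
$\theta\langle\ln(1+e^\xi t_w/t)\rangle$, which is full aging with a modified
shape.

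Equation (\ref{strong}) makes a definite prediction for shifts of zero mean, as
produced by randomly oriented dipoles. The excitation and the relaxation from
saturation then have the \emph{same} timescale, whatever the spread of the shifts.
Equal timescales were reported in Ref.~\cite{aboi}. The nonlinearity nevertheless
shows at finite $t_w$. The function $\Delta/(e^\Delta-1)$ is strictly convex, so
any spread in $\xi$ makes $\hat S$ strictly larger than its weak-field value.
Protocols with more steps, such as the memory experiment of Ref.~\cite{lahini},
follow from Eqs.~(\ref{signal}) and (\ref{main}) with no further input.

Equation (\ref{old}) is also contained in the model. Steps 1 and 3 remain valid
without assumption (d). Suppose that $n$ jumps to zero at a highest barrier $U_m$,
with rate $w_m$, and redefine $\theta=Tn(U_m^-)$. For $k=1$ and $\xi=0$,
Eq.~(\ref{log}) is replaced by
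\[
I=\alpha-\theta\ln\Big(1+\frac1{w_mg}\Big)+o(\theta).
\]
If $\alpha<1$ and $s$ is of order $w_m$, Eq.~(\ref{sc}) gives $sg\to p_0>0$, where
$\int h\,d\rho/(p_0+\alpha h)=1$. By Eq.~(\ref{sum}),
\[
s\hat\phi=1-\alpha+\theta\ln(1+s/p_0w_m)+o(\theta).
\]
The constant comes from the directions that no channel reaches, and cancels in
$S$. The rest is precisely Eq.~(\ref{old}), with $1/\tm=p_0w_m$, now valid for
interacting variables.

If instead $\alpha=1+\delta\,\theta$ with fixed $\delta$, the expansion of Step 2
gives $s\hat\phi/\theta\to\Psi$, where $\Psi>\max(0,-\delta)$ solves
\be
\Psi\,\big(e^{\Psi+\delta}-1\big)=\frac{ms}{\theta w_m}.
\ee
After rescaling $s$, this yields Eq.~(\ref{old}) as $\delta\to-\infty$ and
Eq.~(\ref{new}) as $\delta\to+\infty$. The two laws are the two sides of a
crossover at $M=N$, and only Eq.~(\ref{new}) survives without a sharp edge.

The interpretation of $\tm$ differs on the two sides. For $\alpha>1$, its
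activation energy is the $N$th lowest barrier, and it carries no information about
the deepest trap. Moreover, $\tm$ can grow without any barrier growing. Blocking a
small random fraction $\varepsilon$ of the channels raises $U_c$ by
$\varepsilon/n(U_c)$, and so multiplies $\tm$ by about $e^{\varepsilon/\theta}$.
For a flat density, $\nu\sim10^{12}\,{\rm s}^{-1}$ and $\tau\sim10^3\,$s, one has
$\theta\approx1/30$. The thirtyfold growth of $\tm$ in samples left in air
\cite{aboi} would then correspond to the loss of roughly a tenth of the channels.

This last estimate is only an illustration. We have not fitted the porous silicon
data, and we do not claim that this material realizes the model. The theorem also
takes $N\to\infty$ first. At finite $N$ the $N$th lowest barrier fluctuates by
about $1/[n(U_c)\sqrt N]$, so we expect, without proof, that $N\gg\theta^{-2}$
coupled variables are needed to resolve the edge.

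\emph{Summary.-} We have shown that a huge but finite timescale can arise from a
smooth barrier distribution, because the directions available for relaxation are
exhausted before the barriers are. For interacting variables with overlapping
channels we calculated this timescale, and proved that the low-temperature
response to any step protocol is given by Eq.~(\ref{main}). The weak-field curve
of Eq.~(\ref{new}) has no more fitting parameters than the exponential-integral
law, and Eq.~(\ref{strong}) extends it to strong fields. Their tail, moment ratio
and field dependence offer ways to decide experimentally whether aging ends at a
deepest trap or at a Fermi level of barriers.

\end{document}
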